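\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf Infinitely many sinks in weakly coupled Feigenbaum networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Networks of quadratic maps at the Feigenbaum point are constructed which, at
arbitrarily weak convex coupling and for an open set of symmetric coupling
matrices, have sinks of all sufficiently large periods $2^{n}$. The number of
sinks of a given period may grow as any prescribed power of the period. The
proof shows that weakly coupled networks of this type can imitate any smooth
map.
\end{abstract}

\tableofcontents

\section{Feigenbaum networks. Multistability at weak coupling}

A {\it Feigenbaum network} \cite{Vilela} \cite{CVS} is the system
\[
x_{i}(t+1)=f\Big(\sum_{j=1}^{N}W_{ij}x_{j}(t)\Big),\qquad
f(x)=1-\mu _{*}x^{2}
\]
on $[-1,1]^{N}$. Here $W_{ij}>0$, the rows of $W$ add to one, and
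$\mu _{*}=1.401155\ldots $ is the limit of the period-doubling cascade. An
isolated unit has orbits of every period $2^{n}$, all of them unstable. The
question is whether weak coupling can produce infinitely many {\it sinks},
that is, periodic orbits with all multipliers inside the unit circle, and do so
for an open set of couplings.

Three lines of earlier work bear on this question. The first deals with two
units and $W_{12}=W_{21}=c$. In \cite{CVS} and \cite{Vilela} it was stated that
for small $c$ there are sinks of all large periods $2^{n}$. Carvalho, Fernandez
and Vilela Mendes \cite{CFV} later withdrew the implicit function argument on
which this rested. From numerically determined scaling laws they concluded that
the orbits in question provide arbitrarily many sinks as $c\rightarrow 0$, but
not infinitely many at a fixed $c$. To my knowledge no Feigenbaum network has
since been shown to have infinitely many sinks.

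The second line starts from {\it homoclinic tangencies}. Newhouse
\cite{Newhouse} found infinitely many sinks on residual sets of maps. Berger
\cite{Berger} obtained them at every parameter of locally generic families of
finite smoothness. Recently Berger and Biebler \cite{BB} obtained them at almost
every parameter of locally generic $C^{\infty }$ families, and Mints and Turaev
\cite{MT} on open parameter sets for a dense set of smooth families in the
dissipative Newhouse domain. These results require the freedom to perturb the
family among smooth families. They do not apply to a prescribed polynomial
family.

The third line uses {\it heteroclinic cycles}, which a symmetry can make
persistent \cite{GH}. Chawanya \cite{Chawanya} reported persistent infinite
families of attractors near a heteroclinic network of a replicator flow. Ashwin,
Rucklidge and Sturman \cite{ARS} found infinite families of stable orbits where
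a cycle with ``phase resetting'' loses stability. Both ideas, persistence through
invariant subspaces and resetting, are used below.

Let a finite group $G$ permute the units. The coupling is called
{\it $G$-symmetric} if $W_{gi,gj}=W_{ij}$ for all $g\in G$. For two units and the
exchange group this is the condition $W_{12}=W_{21}$. Open sets are understood
in the affine space of all $G$-symmetric matrices with unit row sums. The main
result is the following.

\medskip
{\it Theorem 1. Let $k\geq 1$ and $0<\eta <\frac{1}{2}$. There are an integer
$N$, an action of a group $G_{k}$ of order $32^{k}$ on $N$ units, a power of two
$Q$, positive constants $T_{0},C_{0}$, and a non-empty open set ${\cal U}$ of
$G_{k}$-symmetric couplings with $W_{ij}>0$ and $W_{ii}>1-\eta $, such that the
following holds. For every $W\in {\cal U}$ and every integer $T\geq T_{0}$, the
Feigenbaum network has at least $C_{0}T^{k-1}$ sinks of minimal period $QT$. In
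particular it has sinks of all periods $2^{n}\geq QT_{0}$.}
\medskip

The conclusion announced in \cite{Vilela} is thus true for larger networks. It
holds with all large multiples of $Q$ as periods, and with polynomially many
sinks for each period. The number of units depends on $\eta $ and $k$, and the
two-unit case is not decided here.

It is convenient to work with the net inputs $y=Wx$. When $W_{ii}>\frac{1}{2}$
this change of variables is invertible, and the dynamics becomes
\begin{equation}
y_{i}(t+1)=\sum_{j}W_{ij}f(y_{j}(t))  \label{net}
\end{equation}
Zero entries of $W$ are allowed until the last step of the proof.

We need a notion of one map imitating another. Let $G$ act orthogonally on
Euclidean spaces $V$ and $E$, and let $B_{E}$ be the closed unit ball of $E$. Let
$\Phi :V\rightarrow V$ be smooth and equivariant, and let $D\subset V$ be compact
and invariant. Fix $r\geq 1$. An equivariant map $\Psi $, from a neighborhood of
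$D\times B_{E}$ to $V\times E$, is an {\it $\varepsilon $-copy} of $\Phi $ if
\[
\left\| \Psi (u,e)-(\Phi (u),0)\right\| _{C^{r}(D\times B_{E})}<\varepsilon
\]
Derivatives are measured in Euclidean operator norms. Since the inequality is
strict, copies have an {\it extension property}. If $\Psi $ is an
$\varepsilon $-copy and $E^{\prime }$ is any further representation of $G$, then
every equivariant map sufficiently $C^{r}$-close to
$(u,e,e^{\prime })\mapsto (\Psi (u,e),0)$ is also an $\varepsilon $-copy.

\medskip
{\it Theorem 2. Given $G,V,\Phi ,D,r$, $\varepsilon >0$ and
$0<\eta <\frac{1}{2}$, there are a power of two $Q$ and a network (\ref{net}),
with $G$-symmetric coupling $W^{0}\geq 0$ and $W_{ii}^{0}>1-\eta $, whose units
are divided into a clock and a processor such that:

a) The clock units are fixed by $G$ and receive no input from the processor. The
clock has a sink of minimal period $Q$.

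b) Let the clock start at a suitable point $b_{*}$ of this sink. Then, in suitable
equivariant coordinates, the $Q$-step map of the processor is an
$\varepsilon $-copy of $\Phi $.

The clock orbit and the domain of the copy lie in the region $|y_{i}|<1$.}
\medskip

Section 2 constructs a map all of whose good copies have the required sinks.
Section 3 proves Theorem 2, and Section 4 combines the two.

\section{A symmetric system with sinks of all large periods}

\subsection{Pairs of switches}

A {\it switch} has a mode, $0$ or $1$, and two amplitudes. In each mode one
amplitude grows and the other decays. When the growing amplitude becomes large it
{\it fires}: it is reset and the mode changes. For a periodic orbit to exist,
growth and decay must balance for each amplitude. In general this gives as many
equations as there are waiting times, which fixes the period. For two identical
switches with a lag between them, the symmetry makes the equations coincide in
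pairs. Two equations remain for three waiting times, and the period is free.

Take $k$ pairs of switches $\alpha =(j,\pm )$, $1\leq j\leq k$, and let
$\bar{\alpha}$ be the partner of $\alpha $. The space $V={\mathbb R}^{6k}$ has
coordinates $m_{\alpha }$ (modes) and $x_{i}$ (amplitudes), where
$i=(\alpha ,\iota )$ and $\iota \in \{0,1\}$. The group
$G_{k}=({\mathbb Z}_{2}^{4}\rtimes {\mathbb Z}_{2})^{k}$ is generated by the sign
changes of the $4k$ amplitudes and by the exchanges $\sigma _{j}$ of $(j,+)$ with
$(j,-)$.

Call $x_{i}$ {\it small} if $|x_{i}|\leq 1$ and {\it firing} if
$2\leq |x_{i}|\leq 30$. The set $D$ consists of the points at which
\begin{itemize}
\item $\max_{\alpha }|m_{\alpha }-s_{\alpha }|\leq \frac{1}{4}$ for some
$s\in \{0,1\}^{2k}$, and
\item all amplitudes are small, except for at most one, which is firing.
\end{itemize}
It is a finite union of disjoint boxes. Put $\nu =4k$ and $R=4\nu +2$, and define
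rates $\lambda _{(\alpha ,\iota )}(s)$ by the table
\[
\begin{array}{c|cccc}
(s_{\alpha },s_{\bar{\alpha}}) & (0,0) & (0,1) & (1,0) & (1,1) \\ \hline
\iota =0 & 4 & 10 & -1 & 3-4\nu \\
\iota =1 & -4+\frac{1}{\nu } & -13+\frac{2}{\nu } & 4 & 4\nu -4+\frac{1}{\nu }
\end{array}
\]
The rate lies in $[4,R-2]$ when $s_{\alpha }=\iota $, and is at most $-1$
otherwise. Near each box of $D$ define $\Phi _{k}(m,x)=(s^{\prime },x^{\prime })$
by
\begin{equation}
x_{i}^{\prime }=\left\{
\begin{array}{ll}
e^{\lambda _{i}(s)}x_{i} & x_{i}\mbox{ small} \\
e^{\lambda _{i}(s)-R}\,{\rm sign}\,x_{i} & x_{i}\mbox{ firing}
\end{array}
\right. \qquad s_{\alpha }^{\prime }=\left\{
\begin{array}{ll}
1-\iota & x_{(\alpha ,\iota )}\mbox{ firing} \\
s_{\alpha } & \mbox{otherwise}
\end{array}
\right.  \label{model}
\end{equation}
A cutoff and an average over $G_{k}$ extend $\Phi _{k}$ to a smooth equivariant
map of $V$.

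\subsection{Persistence of the sinks}

The contraction $A$ in the next statement will account for the clock. It may be
arbitrarily weak.

\medskip
{\it Theorem 3. Let $r=4k+1$. There are positive constants
$\varepsilon _{0},T_{0},C_{0}$, depending only on $k$, with the following
property. Let $\Psi $ be an $\varepsilon _{0}$-copy of $\Phi _{k}$. Let $A$ be a
linear map of norm $\rho <1$ on a Euclidean space $H$ on which $G_{k}$ acts
trivially. Then every equivariant map sufficiently $C^{r}$-close to
$\Psi \times A$ on $D\times B_{E}\times B_{H}$ has, for every $T\geq T_{0}$, at
least $C_{0}T^{k-1}$ sinks of minimal period $T$ in this domain.}
\medskip

{\it Proof} : Throughout the proof, $C$ and the constants in $O(\cdot )$ depend
only on $k$. Write the map as
\[
(m,x,e,b)\mapsto (\Phi _{k}(m,x),0,Ab)+\mbox{error}
\]
We may assume that the error has $C^{r}$ norm at most $2\varepsilon _{0}$, and
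that its $b$-component has $C^{r}$ norm at most $\varepsilon _{0}(1-\rho )^{2}$.

\medskip
{\bf Multiplicative form}

For a set $\chi $ of amplitude indices, let $E_{\chi }\subset E$ be the subspace
on which the sign change of $x_{i}$ acts as $-1$ for $i\in \chi $ and as $+1$ for
$i\notin \chi $. Then $E$ is the orthogonal sum of the $E_{\chi }$. Substitute
\begin{equation}
e_{\chi }=\tfrac{1}{30}\,x^{\chi }\xi _{\chi },\qquad
x^{\chi }=\prod_{i\in \chi }x_{i},\qquad \xi \in B_{E}  \label{blow}
\end{equation}
On $D$ this gives $|e|\leq 1$. The substitution is equivariant if the sign
changes leave $\xi $ fixed and the exchanges act on $\xi $ as they do on $e$.

After the substitution, the error in $x_{i}^{\prime }$ is odd in $x_{i}$, and the
error in $e_{\chi }^{\prime }$ is odd in each $x_{i}$ with $i\in \chi $. Divide
them by $x_{i}$ and by $x^{\chi }$ respectively. Division by a firing amplitude
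is harmless. Division by a small one costs one derivative, because
$g/x_{i}=\int_{0}^{1}\partial _{i}g(\ldots ,\theta x_{i},\ldots )\,d\theta $ for
$g$ odd in $x_{i}$. As $|\chi |\leq 4k$, the quotients have $C^{1}$ norm
$O(\varepsilon _{0})$. Hence $x_{i}^{\prime }/x_{i}$ is positive and bounded away
from zero, and
$\xi _{\chi }^{\prime }=30e_{\chi }^{\prime }/(x^{\prime })^{\chi }$ is
$O(\varepsilon _{0})$ in $C^{1}$.

Put $w=(m,\xi ,b)$, and let $A$ act on $w$ by $Aw=(0,0,Ab)$. For positive
amplitudes put $\ell _{i}=\log x_{i}$. The map becomes
\begin{equation}
\begin{array}{lll}
w^{\prime } & = & (s^{\prime },0,0)+Aw+\psi (w,x) \\
\ell _{i}^{\prime } & = & \ell _{i}+\lambda _{i}(s)+\psi _{i}(w,x)\qquad
(x_{i}\mbox{ small}) \\
\ell _{i}^{\prime } & = & -R+\lambda _{i}(s)+\psi _{i}(w,x)\qquad
(x_{i}\mbox{ firing})
\end{array}
\label{log}
\end{equation}
The functions $\psi ,\psi _{i}$ are $C^{1}$ in $(w,x)$, including at $x_{j}=0$,
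with $C^{1}$ norm at most $\varepsilon =C\varepsilon _{0}$. The $b$-component of
$\psi $ has $C^{1}$ norm at most $\varepsilon (1-\rho )^{2}$. The system commutes
with the exchanges. Where all $x_{i}>0$, (\ref{blow}) is a change of coordinates,
so it is enough to find sinks of (\ref{log}).

For each $s$, the equation $w=(s,0,0)+Aw+\psi (w,0)$ has a unique solution $w_{s}$
in the box of $s$. This follows from the contraction principle after solving for
$b$ with $(1-A)^{-1}$. We have $w_{s}=(s,0,0)+O(\varepsilon )$, and the
$b$-component of $w_{s}$ has norm at most $\varepsilon (1-\rho )$. Define the
perturbed rates
\[
\tilde{\lambda}_{i}(s)=\lambda _{i}(s)+\psi _{i}(w_{s},0)
\]
Uniqueness gives $w_{\sigma _{j}s}=\sigma _{j}w_{s}$. Therefore
\begin{equation}
\tilde{\lambda}_{\sigma _{j}i}(\sigma _{j}s)=\tilde{\lambda}_{i}(s)  \label{sym}
\end{equation}

\medskip
{\bf The balance equations}

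An {\it excursion} of pair $j$ consists of $n_{j}$ steps with
$(s_{(j,+)},s_{(j,-)})=(1,0)$, then $v_{j}$ steps with $(1,1)$, then $n_{j}$ steps
with $(0,1)$. During it all other modes are zero. Consider $T$-periodic sequences
$s(t)$ made of one excursion of each pair, in the order $1,\ldots ,k$, separated
by non-empty pauses with $s=0$. Put
\[
\Lambda _{i}=\sum_{t=0}^{T-1}\tilde{\lambda}_{i}(s(t))
\]
The exchange $\sigma _{j}$ interchanges two of the visited states, each visited
$n_{j}$ times, and fixes all the others. By (\ref{sym}),
\begin{equation}
\Lambda _{\sigma _{j}i}=\Lambda _{i}  \label{equal}
\end{equation}
This identity is exact for every admissible perturbation. Only $2k$ totals are
therefore distinct, those with $\alpha =(j,+)$. As a vector they have the form
\[
\Lambda =T\tilde{\lambda}(0)+M(n,v)
\]
where $M$ is a $2k\times 2k$ matrix independent of $T$ and of the pauses. For the
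unperturbed rates the table gives
\begin{equation}
\begin{array}{lll}
\Lambda _{(j,+,0)} & = & 4T+n_{j}-(4\nu +1)v_{j} \\
\Lambda _{(j,+,1)} & = & (-4+\frac{1}{\nu })T-n_{j}+4\nu v_{j}
\end{array}
\label{totals}
\end{equation}
Both expressions vanish at $n_{j}=v_{j}=T/\nu $. The corresponding matrix $M_{0}$
is an integer matrix made of $2\times 2$ blocks of determinant $-1$, and
$M=M_{0}+O(\varepsilon )$. Hence the lattice
$M{\mathbb Z}^{2k}=MM_{0}^{-1}{\mathbb Z}^{2k}$ comes within distance $1$ of every
point of ${\mathbb R}^{2k}$ in the maximum norm. For {\it every} $T$ we can
therefore choose integers $n_{j},v_{j}$ such that
\begin{equation}
R+1\leq \Lambda _{i}\leq R+3\qquad \mbox{for all }i  \label{window}
\end{equation}
By (\ref{totals}) they satisfy
$n_{j},v_{j}=T\left( \frac{1}{\nu }+O(\varepsilon )\right) +O(1)$.

For small $\varepsilon $ and $T\geq T_{0}$ we then have $n_{j},v_{j}\geq 2$, and
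the excursions leave $T^{\prime }\geq T/5$ steps for the pauses. The pauses can be
chosen in $\binom{T^{\prime }-1}{k-1}\geq C_{0}T^{k-1}$ ways. The resulting
sequences have minimal period $T$, and no two are time shifts of each other. It
remains to find a sink that follows any one of them.

\medskip
{\bf Existence}

For $i=(\alpha ,\iota )$ let $t_{i}$ be the time, modulo $T$, at which
$s_{\alpha }(t_{i})=\iota $ and $s_{\alpha }(t_{i}+1)=1-\iota $. These $4k$ firing
times are distinct. Define a $T$-periodic sequence $\bar{\ell}_{i}$ by
\[
\bar{\ell}_{i}(t_{i}+1)=-R+\tilde{\lambda}_{i}(s(t_{i})),\qquad
\bar{\ell}_{i}(t+1)=\bar{\ell}_{i}(t)+\tilde{\lambda}_{i}(s(t))
\quad (t\not\equiv t_{i})
\]
Then $\bar{\ell}_{i}(t_{i})=\Lambda _{i}-R\in [1,3]$. After the reset,
$\bar{\ell}_{i}$ starts at or below $-2+\varepsilon $ and decreases by at least
$1-\varepsilon $ per step. It then increases by at least $4-\varepsilon $ per step
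until the next firing time. Consequently
\begin{equation}
\bar{\ell}_{i}(t)\leq -\tfrac{3}{4}\quad (t\not\equiv t_{i}),\qquad
\sum_{t=0}^{T-1}e^{\bar{\ell}_{i}(t)}\leq C  \label{sum}
\end{equation}

Look for an orbit of the form $w(t)=w_{s(t)}+d(t)$,
$\ell (t)=\bar{\ell}(t)+h(t)$, with $(d,h)$ in the compact convex set ${\cal K}$
of $T$-periodic sequences satisfying
\[
\sum_{t=0}^{T-1}|d(t)|\leq \tfrac{1}{8},\qquad |h_{i}(t)|\leq \tfrac{1}{4}
\]
On ${\cal K}$ the modes are $s(t)$, and $x_{i}$ is firing at $t_{i}$ and small at
all other times. Moreover $\sum_{t}|x(t)|\leq C$ by (\ref{sum}). The equations
(\ref{log}) read
\begin{equation}
d(t+1)=Ad(t)+\Delta (t),\qquad h_{i}(t+1)=h_{i}(t)+\Delta _{i}(t)  \label{dev}
\end{equation}
where the term $h_{i}(t)$ is omitted at $t\equiv t_{i}$, and
\[
\begin{array}{lll}
\Delta (t) & = & A(w_{s(t)}-w_{s(t+1)})+\psi (w(t),x(t))-\psi (w_{s(t+1)},0) \\
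\Delta _{i}(t) & = & \psi _{i}(w(t),x(t))-\psi _{i}(w_{s(t)},0)
\end{array}
\]
At the $4k$ firing times these quantities are $O(\varepsilon )$. At all other
times $s(t+1)=s(t)$, and they are bounded by $C\varepsilon (|d(t)|+|x(t)|)$. In
both cases the $b$-component of $\Delta $ carries an additional factor $1-\rho $.

Given $(d,h)\in {\cal K}$, compute $\Delta ,\Delta _{i}$ from it and take the
unique $T$-periodic solution $(\hat{d},\hat{h})$ of the linear recursions
(\ref{dev}). Solving for the $b$-component costs a factor $(1-\rho )^{-1}$. Each
$\hat{h}_{i}(t)$ is the sum of the $\Delta _{i}$ since the last firing time.
Therefore
\[
\sum_{t=0}^{T-1}|\hat{d}(t)|\leq C\varepsilon ,\qquad
|\hat{h}_{i}(t)|\leq C\varepsilon
\]
uniformly in $T$. For small $\varepsilon $ this is a continuous map of ${\cal K}$
into itself. Brouwer's theorem gives a fixed point, which is the periodic orbit.

\medskip
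{\bf Stability}

Suppose the orbit has a multiplier of modulus at least one. Then the linearized
equations have a non-zero complex solution $(\delta w,\delta \ell )$ that is
bounded for $t\leq 0$. Let $S_{1}$ be the supremum of $|\delta \ell (t)|$ for
$t\leq 0$. Let $S_{2}$ be the supremum of the sums of $|\delta w(t)|$ over $T$
consecutive non-positive times.

Since $\delta x_{i}=x_{i}\delta \ell _{i}$ and $\sum_{t}|x(t)|\leq C$, the
linearized terms $\delta \psi ,\delta \psi _{i}$, summed in norm over any such
$T$ times, are at most $C\varepsilon (S_{1}+S_{2})$. The $b$-component has the
additional factor $(1-\rho )^{2}$. From
$\delta w(t)=\sum_{j\geq 0}A^{j}\delta \psi (t-1-j)$ we get
$S_{2}\leq C\varepsilon (S_{1}+S_{2})$. Also $\delta \ell _{i}(t)$ is the sum of
the $\delta \psi _{i}$ since the last firing time, so
$S_{1}\leq C\varepsilon (S_{1}+S_{2})$. For small $\varepsilon $ this forces
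$S_{1}=S_{2}=0$, a contradiction. $\Box $

\section{Weakly coupled networks that imitate arbitrary maps}

Approximation of arbitrary maps by rescaled iterates is universality in the sense
of Turaev \cite{Turaev}. Reducing a weakly coupled network near a bifurcation to
a cubic model is a method of Hoppensteadt and Izhikevich \cite{HI}. Imitating
flows by recurrent networks goes back at least to Funahashi and Nakamura
\cite{FN}. The difficulty here is that the units are identical, are not at a
finite-period bifurcation, and are coupled only by small positive weights. The
network must tune itself, create couplings of both signs, and keep time with an
exact period.

The following published results will be used.

\begin{itemize}
\item[(F1)] \cite[Ch. II]{DH} Consider an analytic family $g_{c}$ of
quadratic-like maps. Whenever its Julia set is connected, $g_{c}$ is hybrid
equivalent to $z\mapsto z^{2}-\mu $ for a unique $\mu =\mu [g_{c}]$, which is real
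if $g_{c}$ is real. This function of $c$ is continuous, and its level sets are
complex analytic subsets of the parameter domain. (The map $z^{2}-\mu $ is
linearly conjugate to $1-\mu y^{2}$.)

\item[(F2)] \cite{Lyubich} The nested period-doubling renormalization windows of
the real quadratic family shrink to $\mu _{*}$. Hence the flip values of the
cascade increase to $\mu _{*}$. Also, parameters for which the critical point is
periodic with period a power of two accumulate on $\mu _{*}$ from both sides. (In
each window take the centers of renormalized periods $2$ and $4$, the latter in
the chaotic range.)

\item[(F3)] \cite{LSS} At each flip of the cascade, the multiplier has non-zero
derivative with respect to $\mu $.

\item[(F4)] \cite[Theorem 4.1]{Pinkus} If $S$ is smooth and not a polynomial,
linear combinations of the functions $S(a\cdot u+a_{0})$ are dense in $C^{r}$ on
compact sets.

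\item[(F5)] \cite{Tikhonov} Consider a smooth system
$\dot{U}=F_{1}(t,U,Z)$, $\dot{Z}=LF_{2}(t,U,Z)$. Suppose that for frozen $(t,U)$
the second equation has a globally attracting, linearly stable equilibrium
$\zeta (t,U)$. Suppose also that the solutions $\bar{U}$ of
$\dot{U}=F_{1}(t,U,\zeta (t,U))$ exist on $[0,1]$. Then, as $L\rightarrow \infty $,
the solution at time one tends to $(\bar{U}(1),\zeta (1,\bar{U}(1)))$, uniformly
on compact sets of initial data.
\end{itemize}

\subsection{A ring that delivers a constant signal}

{\it Lemma 1. There are arbitrarily small $c>0$ such that, for some power of two
$n\geq 2$, the ring
\[
y_{i}(t+1)=(1-c)f(y_{i}(t))+cf(y_{i+1}(t)),\qquad i\in {\mathbb Z}/n
\]
has a sink $y_{i}(t)=X_{t+i}$, where $X$ has minimal period $n$ and values in
$[1-\mu _{*},1)$.}
\medskip

{\it Proof} : A wave of this form must satisfy
$X_{t+1}=(1-c)f(X_{t})+cf(X_{t+1})$. This holds if $X_{t+1}=g_{c}(X_{t})$, where
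\begin{equation}
g_{c}(y)+c\mu _{*}g_{c}(y)^{2}=1-(1-c)\mu _{*}y^{2}  \label{conic}
\end{equation}
Let $c$ be complex with $|c|<\frac{1}{8}$, so that $4|c|\mu _{*}<0.71$. The map
$z\mapsto z+c\mu _{*}z^{2}$ is then injective on $|z|\leq 2$. By Rouch\'{e}'s
theorem, the image $\Omega $ of the disc $|z|<2$ contains $1$. The set of $y$ with
$1-(1-c)\mu _{*}y^{2}\in \Omega $ is therefore a topological disc, and on it
\[
|y|^{2}\leq \frac{1+2+0.71}{\frac{7}{8}\mu _{*}}<3.1
\]
Thus (\ref{conic}) defines an analytic family of quadratic-like maps onto
$|z|<2$, with $g_{0}=f$. For real $c\in [0,\frac{1}{8})$ the interval $[-1,1]$ is
mapped into itself, so the Julia set is connected.

The equation $\mu _{*}(1-2c)^{2}=1-c$ has a root in $(0,\frac{1}{8})$, since
$\mu _{*}>1$ and $\frac{9}{16}\mu _{*}<\frac{7}{8}$. At this root (\ref{conic})
gives $0\mapsto \frac{1-2c}{1-c}\mapsto 0$, and so $\mu [g_{c}]=1$. By (F1), the
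set where $\mu [g_{c}]=\mu _{*}$ is a proper analytic subset of the parameter
disc, hence discrete. For any small $c_{1}>0$, the values of $\mu [g_{c}]$ on
$[0,c_{1}]$ therefore fill a non-degenerate interval containing $\mu _{*}$. By
(F2) there is $c\in (0,c_{1}]$ for which the critical point of $g_{c}$ is periodic,
with period a power of two $n\geq 2$.

Let $X$ be this orbit, with $X_{0}=0$. Each $X_{t}$ is a convex combination of
values of $f$ on $[-1,1]$, and $X_{t}\leq g_{c}(0)<1$. To check stability, let
$\delta _{a}$ be the perturbation of the unit that currently has the value
$X_{a}$. The linearized ring is
\[
\delta _{a}(t+1)=(1-c)f^{\prime }(X_{a-1})\delta _{a-1}(t)
+cf^{\prime }(X_{a})\delta _{a}(t)
\]
Because $f^{\prime }(X_{0})=0$, this matrix is triangular in the order
$a=1,\ldots ,n$. Its eigenvalues $cf^{\prime }(X_{a})$ have modulus less than one.
$\Box $
\medskip

Fix such a ring with $c<\eta $. On the sink, the average
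$p=\frac{1}{n}\sum_{i}f(y_{i}(t))$ is independent of time, and
$1-\mu _{*}\leq p<1$.

\subsection{Units at a flip bifurcation}

A unit that reads the ring uniformly, with total weight $\gamma $, evolves by
\[
f_{\gamma }(y)=(1-\gamma )f(y)+\gamma p
\]
This map is linearly conjugate to the quadratic map with parameter
$\mu _{*}(1-\gamma )(1-\gamma +\gamma p)$. The derivative of the parameter at
$\gamma =0$ is $\mu _{*}(p-2)<0$. By (F2) and (F3) we can fix a positive
$\gamma _{0}<\min (\eta ,\frac{1}{10})$ with the following property. The map
$f_{\gamma _{0}}$ has a cycle $Y_{t}\in [1-\mu _{*},1)$ whose period $P\geq 2$ is a
power of two and whose multiplier is $-1$, and the multiplier has non-zero
derivative with respect to $\gamma $.

On $[1-\mu _{*},1]$ one has $y+f(y)>0.37$ and $y+p>-0.81$. Therefore
\[
Y_{t}+Y_{t+1}=(1-\gamma _{0})(Y_{t}+f(Y_{t}))+\gamma _{0}(Y_{t}+p)>0
\]
and it follows that
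\begin{equation}
K=\sum_{t=0}^{2P-1}f^{\prime }(Y_{t})<0  \label{K}
\end{equation}

Consider now cubic systems of differential equations
\begin{equation}
\dot{z}_{i}={\cal X}_{i}(z)=-\kappa _{i}z_{i}^{3}+\sum_{j}J_{ij}z_{j},\qquad
\kappa _{i}>0  \label{cubic}
\end{equation}
Their solutions exist for all positive times. Call such a system
{\it admissible} if its units are given phases
$\varphi _{i}\in {\mathbb Z}/2P$ such that, for $i\neq j$,
\[
J_{ij}<0\ \Rightarrow \ \varphi _{j}-\varphi _{i}=1,\qquad
J_{ij}>0\ \Rightarrow \ \varphi _{j}-\varphi _{i}=1+P
\]
The diagonal entries $J_{ii}$ are arbitrary.

\medskip
{\it Lemma 2. Let (\ref{cubic}) be admissible. For small $\delta >0$ there is a
network made of the ring and one unit for each $z_{i}$, with the following
properties. The new units have $W_{ii}=1-\gamma _{0}+O(\delta )$, and unit $i$
reads unit $j\neq i$ only if $J_{ij}\neq 0$. With the ring on its sink, and in
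coordinates $y_{i}=Y_{\varphi _{i}}+\sqrt{\delta }\,a_{i}z_{i}$ with constants
$a_{i}\neq 0$, the $2P$-step map of the new units is
\begin{equation}
\Pi _{\delta }(z)=z+\delta {\cal X}(z)+\delta ^{3/2}{\cal Z}(z,\sqrt{\delta })
\label{euler}
\end{equation}
with ${\cal Z}$ a polynomial. Permutations that preserve the system and its
phases also preserve the network and the coordinates.}
\medskip

{\it Proof} : Give unit $i$ the weight $(\gamma _{0}+\delta \gamma _{i})/n$ on each
ring unit and the weight $\delta w_{ij}\geq 0$ on unit $j\neq i$. Put the
remainder on the diagonal. Then
\begin{equation}
y_{i}(t+1)=f_{\gamma _{0}}(y_{i})+\delta \Big[\gamma _{i}(p-f(y_{i}))
+\sum_{j\neq i}w_{ij}(f(y_{j})-f(y_{i}))\Big]  \label{weak}
\end{equation}
In the variables $d_{i}=y_{i}-Y_{\varphi _{i}}$, write the $2P$-step map as
$\Pi ^{0}(d)+\delta \Pi ^{1}(d)+O(\delta ^{2})$. The second iterate of a map with
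multiplier $-1$ has no quadratic term. Hence
\[
\Pi _{i}^{0}(d)=d_{i}-\beta _{i}d_{i}^{3}+O(d_{i}^{4})
\]
and $\beta _{i}>0$ because $f_{\gamma _{0}}$ has negative Schwarzian derivative.

Let $v_{0}=1$ and $v_{t+1}=f_{\gamma _{0}}^{\prime }(Y_{t})v_{t}$, so that
$v_{t+P}=-v_{t}\neq 0$. Let $I_{i}(t)$ be the bracket in (\ref{weak}), evaluated
on the orbits $y_{j}(t)=Y_{\varphi _{j}+t}$. It has period $P$, and therefore
\[
\Pi _{i}^{1}(0)=v_{\varphi _{i}}\sum_{t=0}^{2P-1}
\frac{I_{i}(t)}{v_{\varphi _{i}+t+1}}=0
\]
For $j\neq i$ the chain rule gives
\[
\frac{v_{\varphi _{j}}}{v_{\varphi _{i}}}
\frac{\partial \Pi _{i}^{1}}{\partial d_{j}}(0)
=w_{ij}\sum_{t=0}^{2P-1}f^{\prime }(Y_{\varphi _{j}+t})
\frac{v_{\varphi _{j}+t}}{v_{\varphi _{i}+t+1}}
\]
This equals $w_{ij}K$ if $\varphi _{j}-\varphi _{i}=1$, and $-w_{ij}K$ if
$\varphi _{j}-\varphi _{i}=1+P$. By (\ref{K}), every admissible off-diagonal entry
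is obtained with $w_{ij}\geq 0$.

The diagonal derivative $\partial \Pi _{i}^{1}/\partial d_{i}(0)$ is an affine
function of $\gamma _{i}$, and does not depend on the other $\gamma _{j}$. Since
$\Pi _{i}^{0}$ has no quadratic term, its slope is the derivative of the squared
multiplier with respect to $\gamma $, which is non-zero. Thus $\gamma _{i}$ can be
chosen to give any $J_{ii}$.

The substitution $d_{i}=\sqrt{\delta }\,v_{\varphi _{i}}z_{i}$ now yields
(\ref{euler}) with $\kappa _{i}=\beta _{i}v_{\varphi _{i}}^{2}$. The given system
can be brought to these values of $\kappa _{i}$ by multiplying each $z_{i}$ by a
positive constant, which preserves admissibility. All these choices respect the
symmetries of the system. $\Box $
\medskip

Equation (\ref{euler}) is a consistent one-step scheme for (\ref{cubic}). The same
is true of its derivatives for the differentiated system. Therefore
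\begin{equation}
(\Pi _{\tau /q})^{q}\longrightarrow \mbox{the time-}\tau \mbox{ map of }{\cal X}
\qquad (q\rightarrow \infty )  \label{conv}
\end{equation}
in $C^{r}$ on compact sets. The convergence is joint in $(\tau ,z)$ for
$\tau \in [\frac{1}{2},2]$, as is seen by treating $\tau $ as a constant state
variable.

\subsection{The clock}

The system
\begin{equation}
\begin{array}{lll}
\dot{z}_{0} & = & z_{0}-z_{0}^{3} \\
\dot{z}_{l} & = & \vartheta z_{l}-z_{l}^{3}-z_{l+1}\qquad (1\leq l<P) \\
\dot{z}_{P} & = & \vartheta z_{P}-z_{P}^{3}+z_{1}
\end{array}
\label{osc}
\end{equation}
is admissible with $\varphi _{l}=l$. The linear part of the last $P$ equations is
a normal matrix with simple eigenvalues $\vartheta -\omega $, where
$\omega ^{P}=-1$. At $\vartheta =-\cos (\pi /P)$ one conjugate pair crosses the
imaginary axis, while the others remain stable. There are no quadratic terms, so
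the first Lyapunov coefficient is a negative multiple of the sum of the fourth
powers of the moduli of the entries of the critical eigenvector. The Hopf
bifurcation is therefore supercritical.

Fix $\vartheta $ slightly above this value. Then (\ref{osc}) has a linearly stable
limit cycle $\Gamma (t)$ in the hyperplane $z_{0}=1$. Multiply all coefficients by
a positive constant so that its minimal period is one. The next lemma locks this
oscillation to the discrete time.

\medskip
{\it Lemma 3. For the system (\ref{osc}) and all large $q$, there are
$\tau _{q}\rightarrow 1$ and $z_{q}\rightarrow \Gamma (0)$ such that $z_{q}$ is a
fixed point of $(\Pi _{\tau _{q}/q})^{q}$ with all multipliers inside the unit
circle.}
\medskip

{\it Proof} : Put $\Theta _{q}(\tau ,z)=(\Pi _{\tau /q})^{q}(z)$. For
$s\in {\mathbb R}/{\mathbb Z}$ consider the equations
\[
\Theta _{q}(\tau ,z)=z,\qquad (z-\Gamma (s))\cdot \dot{\Gamma}(s)=0
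\]
In the limit (\ref{conv}) they have the solution $(1,\Gamma (s))$. It is
non-degenerate because $1$ is a simple Floquet multiplier of $\Gamma $. For large
$q$ the implicit function theorem gives a solution $(\tau (s),z(s))$, periodic in
$s$ and $C^{1}$-close to $(1,\Gamma (s))$.

The function $\tau (s)$ is not constant. Otherwise one fixed map (\ref{weak})
would have a curve of points of period $2Pq$. But this map has the form
$y\mapsto W^{\prime }(f(y_{i}))_{i}+\mbox{const}$, with $W^{\prime }$ diagonally
dominant and hence invertible. On ${\mathbb C}^{P+1}$ the norm of the image grows
like $|y|^{2}$. The points of a given period thus form a bounded complex algebraic
set, which is finite.

Choose $s$ with $\tau ^{\prime }(s)>0$. At $(\tau (s),z(s))$ the matrix
$\partial _{z}\Theta _{q}$ has one simple real eigenvalue $\lambda $ near $1$. The
others are near the stable multipliers of $\Gamma $. Let $l$ be the left
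eigenvector for $\lambda $, normalized by $l\cdot \dot{\Gamma}(s)=1$.
Differentiating the first equation in $s$ gives
\[
(\lambda -1)\,l\cdot z^{\prime }(s)
=-\tau ^{\prime }(s)\,l\cdot \partial _{\tau }\Theta _{q}
\]
Both scalar products are close to $1$, so $\lambda <1$. Take
$\tau _{q}=\tau (s)$. The $\Pi _{\tau _{q}/q}$-orbit of $z(s)$ follows the whole
cycle $\Gamma $ in steps of size $O(1/q)$. Let $z_{q}$ be its point nearest to
$\Gamma (0)$. $\Box $
\medskip

The {\it clock} consists of the ring and the $P+1$ units of (\ref{osc}), with
$\delta =\tau _{q}/q$. Take $q$ to be a large power of two, and put
$Q=2Pq\geq n$. The ring receives no input from the other units, so Lemmas 1 and 3
give a sink of the clock whose period divides $Q$. After $Q/2$ steps the
oscillator is near $\Gamma (\frac{1}{2})\neq \Gamma (0)$. As $Q$ is a power of two,
the minimal period is $Q$.

\subsection{The processor}

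{\it Proof of Theorem 2} : We pass through a sequence of systems. At each stage
the time-one map is an $\varepsilon $-copy of $\Phi $, by the extension property.
Every orthogonal representation of $G$ is a summand of a permutation
representation. Replacing $\Phi $ by $(\Phi ,0)$, we may therefore assume that $G$
permutes the coordinates of $V$.

\medskip
{\bf A periodic flow}

Let $\theta _{1},\theta _{2}$ be smooth non-negative functions of period one and
mean one, supported in $(0,\frac{1}{2})$ and $(\frac{1}{2},1)$ respectively. For
$U=(u,\tilde{u})\in V\times V$ consider
\[
\dot{\tilde{u}}=-L_{0}\theta _{1}(t)(\tilde{u}-\Phi (u)),\qquad
\dot{u}=-L_{0}\theta _{2}(t)(u-\tilde{u})
\]
The time-one map is $(u,\tilde{u})\mapsto (u_{1},\tilde{u}_{1})$, where
\[
\tilde{u}_{1}=\Phi (u)+e^{-L_{0}}(\tilde{u}-\Phi (u)),\qquad
u_{1}=\tilde{u}_{1}+e^{-L_{0}}(u-\tilde{u}_{1})
\]
In the coordinates $(u,\tilde{u}-u)$ it tends to $(\Phi (u),0)$ in $C^{r}$ as
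$L_{0}\rightarrow \infty $. Fix $L_{0}$ so that it is an $\varepsilon $-copy.

\medskip
{\bf Sigmoidal approximation}

The curve $\Gamma $ is embedded in the hyperplane $z_{0}=1$. The periodic vector
field above is therefore the restriction, along $\Gamma (t)$, of a smooth function
of $U$ and of a point of this hyperplane. Let $S$ be the inverse function of
$z\mapsto z+z^{3}$. By (F4) the field can be approximated in $C^{r}$, on any
compact set, by one of the form
\begin{equation}
\dot{U}=\sum_{l}{\bf c}_{l}\,S\big({\bf a}_{l}\cdot U+{\bf b}_{l}\cdot
\Gamma (t)\big)  \label{ridge}
\end{equation}
The coordinate $z_{0}=1$ supplies the constant terms. After averaging over $G$ we
may assume that $G$ permutes the indices $l$, with
${\bf a}_{gl}=g{\bf a}_{l}$, ${\bf b}_{gl}={\bf b}_{l}$ and
${\bf c}_{gl}=g{\bf c}_{l}$. Choose the approximation so that the time-one map
$\Psi _{1}$ of (\ref{ridge}) is still an $\varepsilon $-copy. Solutions of
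(\ref{ridge}) are global, since $S$ grows sublinearly.

\medskip
{\bf An admissible system}

Introduce a unit of phase $0$ for each coordinate $U_{i}$, and a hidden unit
$Z_{l}$ of phase $0$ for each index $l$. Each non-zero entry $J$ of
${\bf a}_{l}$, ${\bf b}_{l}$ or ${\bf c}_{l}$ asks for a link from a source unit
$j$ to a target unit $i$. The links go from $U$ and from the oscillator to the
hidden units, and from the hidden units to $U$.

Replace each link by a chain of relay units $\varrho _{1},\ldots ,\varrho _{m-1}$,
where $m\geq 2$, $m\equiv \varphi _{j}-\varphi _{i}$ modulo $P$, and
$\varrho _{a}$ has phase $\varphi _{i}+a$. The target receives the input
$-\varrho _{1}$, and $\varrho _{a}$ receives $-\varrho _{a+1}$. The last relay
receives $\pm |J|z_{j}$, with the sign required by admissibility. If each relay
equals its input, the chain transmits $\pm (-1)^{m-1}|J|z_{j}$. Replacing $m$ by
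$m+P$ reverses the required sign and, as $P$ is even, leaves $(-1)^{m-1}$
unchanged. Hence $m$ can be chosen so that the chain transmits $Jz_{j}$. Use the
same $m$ for links related by $G$. The equations are
\begin{equation}
\begin{array}{lll}
\dot{U}_{i} & = & -\kappa U_{i}^{3}+\mbox{inputs} \\
\dot{Z}_{l} & = & L(-Z_{l}-Z_{l}^{3}+\mbox{inputs}) \\
\dot{\varrho} & = & -\kappa \varrho ^{3}+L(-\varrho +\mbox{input})
\end{array}
\label{proc}
\end{equation}
For $\kappa ,L>0$, the union of (\ref{proc}) and the oscillator is a $G$-symmetric
admissible system.

First set $\kappa =0$ and let the oscillator follow $\Gamma (t)$. For frozen
$(t,U)$ the fast variables $(Z,\varrho )$ form a triangular system. After division
by $L$, the derivative of each right-hand side with respect to its own variable is
at most $-1$. There is thus a unique globally attracting, linearly stable
equilibrium $\zeta (t,U)$. It is smooth, equivariant and of period one in $t$, and
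the reduced equation is (\ref{ridge}).

The derivatives of the solution with respect to the initial point, up to order
$r$, satisfy the differentiated system. Its fast part is again triangular with the
same diagonal entries, and its reduced equation is the differentiated equation
(\ref{ridge}). Apply (F5) to this enlarged system. In the equivariant coordinates
$U$ and $e^{\prime }=(Z,\varrho )-\zeta (0,U)$, the time-one map tends to
$(\Psi _{1}(U),0)$ in $C^{r}$ on compact sets as $L\rightarrow \infty $. Fix $L$
large and then $\kappa >0$ small. The time-one map of (\ref{proc}), driven by
$\Gamma $, is then an $\varepsilon $-copy of $\Phi $.

\medskip
{\bf The network}

Apply Lemma 2 to the union of the oscillator and (\ref{proc}), with
$\delta =\tau _{q}/q$. The units of (\ref{proc}) form the processor. They do not
act on the clock, which gives a). Let $b_{*}$ be the clock state with the ring at
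$(X_{i})$ and the oscillator at $z_{q}$. Since $\tau _{q}\rightarrow 1$ and
$z_{q}\rightarrow \Gamma (0)$, (\ref{conv}) shows that the $Q$-step map of the
processor tends in $C^{r}$ to the time-one map of (\ref{proc}). This gives b) for
large $q$.

Finally, the off-diagonal row sums are $c$ or $\gamma _{0}+O(\delta )$, both less
than $\eta $. All coordinates involved are within $O(\sqrt{\delta })$ of values
$X_{t}$ or $Y_{t}$, which lie in $(-1,1)$. $\Box $

\section{Sinks and chaos in the network}

{\it Proof of Theorem 1} : Apply Theorem 2 to $G_{k}$, $\Phi _{k}$ and $D$, with
$r=4k+1$ and $\varepsilon =\varepsilon _{0}$. The $Q$-step map of the network
$W^{0}$ is a skew product
\[
(z,b)\mapsto (\Psi _{b}(z),\beta (b))
\]
Here $\Psi _{b_{*}}$ is an $\varepsilon _{0}$-copy of $\Phi _{k}$, and
$\beta (b_{*})=b_{*}$. The eigenvalues of $A=D\beta (b_{*})$ lie inside the unit
circle, so there is an inner product for which $\|A\|<1$.

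Put $b=b_{*}+\theta \hat{b}$. As $\theta \rightarrow 0$, the skew product tends in
$C^{r}$ to $\Psi _{b_{*}}\times A$ on $D\times B_{E}\times B_{H}$. Fix $\theta $ so
small that it lies in the interior of the neighborhood given by Theorem 3. We also
require that the first $Q-1$ images of the ball $|\hat{b}|\leq 1$ under the clock
dynamics be disjoint from this ball.

Keep these coordinates fixed. For all $G_{k}$-symmetric $W$ near $W^{0}$, the
$Q$-step map is equivariant and still satisfies the hypothesis of Theorem 3.
Moreover, the first $Q-1$ iterates still carry the domain
$D\times B_{E}\times B_{H}$ outside itself. Distinct sinks of minimal period $T$
of the $Q$-step map therefore give distinct sinks of minimal period $QT$ of the
network.

Let ${\cal U}$ be the set of matrices in this neighborhood of $W^{0}$ that have
$W_{ij}>0$ and $W_{ii}>1-\eta $. It is open. It is non-empty because it contains
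the matrix with entries $(1-t)W_{ij}^{0}+t/N$ for small $t>0$. $\Box $
\medskip

Theorem 2 also has consequences that need no symmetry. The mean-field analysis of
\cite{Vilela} suggests that convex coupling moves each unit back along the cascade,
to a periodic regime. This is not a general property of weak coupling. (For flows,
creation of chaos by diffusive coupling was proved in \cite{NPQT}.)

\medskip
{\it Corollary. For every $\eta >0$ there are $N$ and a non-empty open set of
positive stochastic $N\times N$ matrices, with $W_{ii}>1-\eta $ and no symmetry
imposed, for which the Feigenbaum network has positive topological entropy.}
\medskip

{\it Proof} : Apply Theorem 2 with $G$ trivial, $D=[-2,-1]\cup [1,2]$,
$\Phi (u)=6|u|-9$ near $D$, and $\varepsilon =\frac{1}{2}$. Choose $\theta $ as in
the previous proof, small enough. For all $W$ near $W^{0}$, the $Q$-step map on
$D\times B_{E}\times B_{H}$ has $u^{\prime }=6|u|-9+\psi $ with $|\psi |<1$, and
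$(e^{\prime },\hat{b}^{\prime })\in B_{E}\times B_{H}$.

Given a $T$-periodic sequence of signs $\pm _{t}$, write the first equation as
\[
u(t)=\pm _{t}\,\tfrac{1}{6}\big(9+u(t+1)-\psi (t)\big)
\]
Together with the equations for $e$ and $\hat{b}$, this defines a continuous
self-map of the compact convex set of $T$-periodic sequences with
$\pm _{t}u(t)\in [1,2]$ and $(e,\hat{b})\in B_{E}\times B_{H}$. By Brouwer's
theorem each of the $2^{T}$ sign sequences is realized by an orbit. These orbits
are uniformly separated, so the entropy is at least $Q^{-1}\log 2$. $\Box $
\medskip

Remarks:

1 - The proof of Theorem 1 uses only $C^{4k+1}$-closeness and equivariance. Its
conclusion survives small changes of $\mu _{*}$, and any other small smooth
perturbation of the units or couplings that respects $G_{k}$.

2 - The symmetry enters twice. The sign changes keep the amplitude equations
multiplicative, which allows arbitrarily long waiting times. The exchanges give
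the identity (\ref{equal}), which leaves the period free. Nothing is claimed about
infinitely many sinks for open sets of unconstrained matrices. Notice also that
$G_{k}$-symmetry does not mean $W_{ij}=W_{ji}$.

3 - The sinks are not continuations of the unstable cycles of the uncoupled
units, as was attempted in \cite{CVS}. Apart from the ring, every unit stays near
a single cycle of period $P$. The long periods come from the time that the
amplitudes need to grow back after becoming exponentially small.

4 - The construction gives no useful estimate of $N$ or of the size of ${\cal U}$,
and $N$ grows as $\eta \rightarrow 0$. It remains open whether a fixed number of
units can have infinitely many sinks at all sufficiently small coupling strengths.

\begin{thebibliography}{99}

\bibitem{Vilela} R. Vilela Mendes; {\it Dynamics of networks and applications},
arXiv:cond-mat/9808043.

\bibitem{CVS} R. Carvalho, R. Vilela Mendes and J. Seixas; {\it Feigenbaum
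networks}, Physica D 126 (1999) 27.

\bibitem{CFV} R. Carvalho, B. Fernandez and R. Vilela Mendes; {\it From
synchronization to multistability in two coupled quadratic maps}, Phys. Lett. A
285 (2001) 327, arXiv:nlin/0005053.

\bibitem{Newhouse} S. E. Newhouse; Topology 13 (1974) 9; Publ. Math. IHES 50
(1979) 101.

\bibitem{Berger} P. Berger; {\it Generic family with robustly infinitely many
sinks}, Invent. Math. 205 (2016) 121.

\bibitem{BB} P. Berger and S. Biebler; {\it $C^{\infty }$-Kolmogorov typicality of
maps exhibiting infinitely many sinks}, arXiv:2612.43810.

\bibitem{MT} D. Mints and D. Turaev; {\it High order tangencies, paratangencies,
and universal dynamics}, arXiv:2611.29561.

\bibitem{GH} J. Guckenheimer and P. Holmes; {\it Structurally stable heteroclinic
cycles}, Math. Proc. Cambridge Philos. Soc. 103 (1988) 189.

\bibitem{Chawanya} T. Chawanya; {\it Coexistence of infinitely many attractors in
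a simple flow}, Physica D 109 (1997) 201.

\bibitem{ARS} P. Ashwin, A. M. Rucklidge and R. Sturman; {\it Infinities of stable
periodic orbits in systems of coupled oscillators}, Phys. Rev. E 66 (2002) 035201.

\bibitem{Turaev} D. Turaev; {\it Maps close to identity and universal maps in the
Newhouse domain}, Commun. Math. Phys. 335 (2015) 1235.

\bibitem{HI} F. C. Hoppensteadt and E. M. Izhikevich; {\it Weakly Connected Neural
Networks}, Springer, New York 1997.

\bibitem{FN} K. Funahashi and Y. Nakamura; {\it Approximation of dynamical systems
by continuous time recurrent neural networks}, Neural Networks 6 (1993) 801.

\bibitem{DH} A. Douady and J. H. Hubbard; {\it On the dynamics of polynomial-like
mappings}, Ann. Sci. \'{E}cole Norm. Sup. 18 (1985) 287.

\bibitem{Lyubich} M. Lyubich; {\it Feigenbaum-Coullet-Tresser universality and
Milnor's hairiness conjecture}, Ann. of Math. 149 (1999) 319.

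\bibitem{LSS} G. Levin, W. Shen and S. van Strien; {\it Transversality in the
setting of hyperbolic and parabolic maps}, arXiv:1901.09941, and references
therein.

\bibitem{Pinkus} A. Pinkus; {\it Approximation theory of the MLP model in neural
networks}, Acta Numerica 8 (1999) 143.

\bibitem{Tikhonov} A. N. Tikhonov; Mat. Sbornik 31 (1952) 575. See also H. K.
Khalil; {\it Nonlinear Systems}, 3rd ed., Prentice Hall 2002, Ch. 11.

\bibitem{NPQT} E. Nijholt, T. Pereira, F. C. Queiroz and D. Turaev; {\it Chaotic
behavior in diffusively coupled systems}, arXiv:2308.10472.

\end{thebibliography}

\end{document}
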